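\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\noi{\noindent}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ngt}{neg}
\DeclareMathOperator{\re}{Re}

\title{Approximation by partial isometries\\ without convexity assumptions}
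\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a rectangular matrix $F$, we find all the coordinatewise minimal vectors of singular values of $F-X$, where $X$ runs over the partial isometries of a given rank or, more generally, over the matrices with prescribed singular values. This reduces best approximation for any nondecreasing function of the singular values to a problem on a single polytope. The least element of this polytope under majorization gives the solution of Antezana and Chiumiento for unitarily invariant norms. Its greatest element gives an explicit solution for all the Schatten quasi-norms, $0<p<1$, where the polar factor is in general not optimal. We also describe the minimizers of an arbitrary unitarily invariant norm and characterize uniqueness, with no assumption of strict convexity. As an application, we compute the distance from an infinite frame to the Parseval frames of any given index, in every symmetric norm and every Schatten quasi-norm.
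\end{abstract}

\section{Introduction}

L\"owdin's orthogonalization \cite{L70} replaces a basis by the orthonormal basis nearest to it. Its counterpart for redundant systems is the \textit{symmetric approximation of frames} of Frank, Paulsen and Tiballi \cite{FPT02}, in which a frame is replaced by a nearest Parseval frame. Let $F$ be the $m\times n$ matrix whose columns are the frame vectors. Parseval frames for $k$-dimensional subspaces correspond to the set $\cI_{m,n}^k$ of partial isometries of rank $k$, so the problem is to make $F-X$ small with $X\in\cI_{m,n}^k$.

Antezana and Chiumiento \cite{AC} proved that, if $F=V\Sigma W^*$ is a singular value decomposition, then
$$
U_k=V\begin{bmatrix} I_k&0\\0&0\end{bmatrix}W^*
$$
is nearest to $F$ in $\cI_{m,n}^k$ for every unitarily invariant norm. For strictly convex norms they showed that all the minimizers arise in this way, and they deduced a criterion for uniqueness.

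Both convexity hypotheses matter. Strict convexity excludes the trace norm, the operator norm and the other Ky Fan norms, which do have further minimizers. Convexity excludes the rank and the Schatten quasi-norms $\|\cdot\|_p$, $0<p<1$, which favor corrections concentrated in few directions. For these, $U_k$ is usually not a minimizer at all. In this paper we remove both hypotheses.

\subsection{Main results of this paper}

The results on matrices are proved for approximation from any set $\cO_b$ of matrices with prescribed singular values $b$. The sets $\cI_{m,n}^k$ are of this form. We obtain:
\begin{itemize}
\item All the coordinatewise minimal vectors of singular values of $F-X$, $X\in\cO_b$, together with the least and the greatest of them under majorization (Theorem \ref{main}). This applies to every nondecreasing function of the singular values.
\item An explicit matrix which is a minimizer for all the nondecreasing Schur-concave functions at once (Corollary \ref{costs}). In particular, if $s_1\geq s_2\geq\ldots$ are the singular values of $F$ and $0<p\leq 1$, then
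\begin{equation}\label{formula p}
\min_{X\in\cI_{m,n}^k}\|F-X\|_p^p=\sum_{j\geq1}\Big((s_j-1)_++(1-s_{k+1-j})_++\min\{s_{k+j},1\}\Big)^p ,
\end{equation}
where $s_j=0$ for $j>\min\{m,n\}$ and the middle term is omitted for $j>k$.
\item A description of the minimizers, and a necessary and sufficient condition for uniqueness, for \textit{every} unitarily invariant norm (Theorems \ref{param} and \ref{uniq}).
\item In infinite dimensions, the distance from a frame to the Parseval frames of any given index, for all symmetric norms and for $0<p<1$ (Theorem \ref{infinite}).
\end{itemize}

\subsection{Previous related results}

The optimality of the unitary polar factor in every unitarily invariant norm is due to Fan and Hoffman \cite{FH55}, and the case $k=\rank(F)$ was treated by Laszkiewicz and Zi\c{e}tak \cite{LZ06}. The result for all $k$ in \cite{AC} rests on Mirsky's inequality \cite{M60}. Massey, Rios and Stojanoff \cite{MRS18} later described the local and global minimizers on the sets $\cO_b$ of square matrices, again for strictly convex norms. Nearness problems with a common solution for all unitarily invariant norms are studied in the recent survey \cite{NP26}. In infinite dimensions, Chiumiento \cite{C19} solved the problem for every index in the Hilbert--Schmidt norm. Chiumiento and Massey \cite{CM23} solved it for index zero in every symmetrically-normed ideal, with uniqueness for strictly Schur-convex norms.

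Outside the class of norms, the least possible rank of $F-X$ on $\cO_b$ goes back to Thompson \cite{T76}. The set of \textit{all} the vectors of singular values of $F-X$ is known to be a polytope, defined by recursive inequalities of Horn type \cite{F00,P21}. Theorem \ref{main} says that its coordinatewise minimal points form exactly one face, on which the trace norm is smallest. A combinatorial counterpart of this face is the lowest degree part of a Newell--Littlewood product, considered in \cite{GOY}.

Several ideas in the proofs come from earlier work. Replacing a perturbation by its positive part is the device of Li and Mathias \cite{LM99}. Lemma \ref{interp} can be deduced from an interpolation theorem of Bercovici, Li and Timotin \cite[Section 3]{BLT}, which depends on the solution of Horn's conjecture. We give a direct proof, with a submersion argument of the kind used in \cite{MRS18}. The relation $z\prec\tau$ in Theorem \ref{main} is a matrix case of the bound of Hundertmark and Simon \cite{HS02} for the spectral shift function. Finally, the block structure in Theorem \ref{param} is analogous to the splitting of Hermitian matrices which attain equality in a Horn inequality (see \cite{F00}).

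\bigskip

Section \ref{prelim} fixes the notation. The results on matrices are stated in Section \ref{results}, and those on frames in Section \ref{frames}. The theorems are proved in Section \ref{proofs}.

\section{Preliminaries and notation}\label{prelim}

We write $\cM_{m,n}$ for the complex $m\times n$ matrices, and $q=\min\{m,n\}$. The $q$ singular values $s(F)$ of $F\in\cM_{m,n}$ and the eigenvalues $\lambda(A)$ of a Hermitian matrix are listed in nonincreasing order. The operator norm is $\|\cdot\|$, and $\|F\|_p^p=\sum_j s_j(F)^p$. If $M$ is a $q\times q$ matrix, $[M]\in\cM_{m,n}$ is obtained by appending zero rows or columns. An \textit{SVD} of $F$ is a factorization $F=V\Sigma W^*$ with $V,W$ unitary and $\Sigma=[\diag s(F)]$. The positive part of a real number or a Hermitian matrix $A$ is $A_+$.

\medskip

\noi\textbf{Majorization and norms.} Let $\R^q_\downarrow$ be the set of nonincreasing vectors with nonnegative entries. Inequalities between vectors are coordinatewise, $x^\downarrow$ is the nonincreasing rearrangement of $x$, and $\sigma_l(x)=x^\downarrow_1+\dots+x^\downarrow_l$, with $\sigma_0=0$. We write $x\prec_w y$ if $\sigma_l(x)\leq\sigma_l(y)$ for all $l$, and $x\prec y$ if moreover the total sums agree. A function $\Psi:\R^q_\downarrow\to\R$ is \textit{nondecreasing} if it preserves $\leq$, \textit{Schur-convex} if $x\prec y$ implies $\Psi(x)\leq\Psi(y)$, and \textit{Schur-concave} if $-\Psi$ is Schur-convex. If $f$ is concave and $x\prec y$, then $\sum f(x_j)\geq\sum f(y_j)$. For strictly concave $f$, equality forces $x^\downarrow=y^\downarrow$.

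The unitarily invariant norms are the norms $\|F\|_\Phi=\Phi(s(F))$, where $\Phi$ is a \textit{symmetric gauge function}, that is, a norm on $\R^q$ invariant under permutations and changes of sign. For nonnegative vectors, $x\prec_w y$ implies $\Phi(x)\leq\Phi(y)$. The Ky Fan norms are $\|F\|_{(l)}=\sigma_l(s(F))$. We refer to \cite{B97} for these facts and for Weyl's monotonicity principle: $A\leq B$ implies $\lambda(A)\leq\lambda(B)$. We also use Mirsky's inequality (\cite{M60}, \cite[Thm. 3.4.5]{HJ91}).

\begin{teo}\label{mirsky}
If $F,G\in\cM_{m,n}$, then $(|s_i(F)-s_i(G)|)_{i=1}^q\prec_w s(F-G)$.
\end{teo}

\noi\textbf{Counting functions.} For a real vector $x$, put $N_x(t)=\#\{i: x_i>t\}$. For a Hermitian matrix, put $N_A=N_{\lambda(A)}$. If $x,y$ have the same length, then
\begin{equation}\label{counting}
\int_\R (N_x-N_y)\,dt=\sum_i(x_i-y_i),\qquad \int_\R |N_x-N_y|\,dt=\sum_i|x^\downarrow_i-y^\downarrow_i| .
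\end{equation}

\noi\textbf{The data of the problem.} Fix $F\in\cM_{m,n}$ and $b\in\R^q_\downarrow$, and set
$$
a=s(F),\qquad \cO_b=\{X\in\cM_{m,n}: s(X)=b\}.
$$
Let $\eps_i=1$ if $a_i\geq b_i$, and $\eps_i=-1$ otherwise. We write $\eps a=(\eps_ia_i)_i$, $\eps b=(\eps_ib_i)_i$, and
$$
d_i=|a_i-b_i|,\qquad S=\diag(\eps),\qquad D=\diag(\eps a).
$$
Define $\delta,\tau\in\R^q_\downarrow$ by
$$
\delta=d^\downarrow,\qquad \tau_j=\big|\{t>0: |N_a(t)-N_b(t)|\geq j\}\big| ,
$$
where the outer bars denote Lebesgue measure. Thus $\delta$ lists the lengths of the $q$ intervals with endpoints $a_i,b_i$, while $\tau_j$ measures the set covered by at least $j$ of them. Consider
\begin{align*}
\cA&=\{H\in\cM_{q,q}: H=H^*,\ \lambda(H)=(\eps b)^\downarrow,\ H\leq D\},\\
\cP&=\{\lambda(D-H):H\in\cA\}.
\end{align*}
Given an SVD $F=V\Sigma W^*$ and $H\in\cA$, put $X_H=V[SH]W^*$. Since $\Sigma=[SD]$, we have
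\begin{equation}\label{XH}
X_H\in\cO_b,\qquad s(F-X_H)=\lambda(D-H).
\end{equation}
The choice $H=\diag(\eps b)$ gives $U_b=V[\diag b]W^*$, for which $s(F-U_b)=\delta$.

\medskip

\noi\textbf{Partial isometries.} If $b$ consists of $k$ ones followed by zeros, then $\cO_b=\cI^k_{m,n}$ and $U_b=U_k$. Put $a_j=0$ for $j>q$, and
\begin{equation}\label{abc}
\alpha_j=(a_j-1)_+,\qquad \beta_j=(1-a_{k+1-j})_+,\qquad \gamma_j=\min\{a_{k+j},1\},
\end{equation}
with $\beta_j=0$ for $j>k$. These numbers are the measures of $\{t\geq1:N_a(t)\geq j\}$, $\{0<t<1:N_a(t)\leq k-j\}$ and $\{0<t<1:N_a(t)\geq k+j\}$, respectively. Since $N_b=k$ on $(0,1)$ and $N_b=0$ on $[1,\infty)$, it follows that
\begin{equation}\label{tau pi}
\tau=\alpha+\beta+\gamma .
\end{equation}
If $a_{k+1}\leq1$, the nonzero entries of $\delta$ are those of $\alpha$, $\beta$ and $\gamma$ listed together.

\section{Approximation by partial isometries}\label{results}

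Mirsky's inequality bounds the partial sums of $s(F-X)$ from below. Our first theorem gives the optimal lower bounds for the individual singular values.

\begin{teo}\label{main}
Let $F\in\cM_{m,n}$ and $b\in\R^q_\downarrow$, and fix an SVD of $F$.
\begin{enumerate}
\item[i)] For every $X\in\cO_b$ there is $H\in\cA$ such that
$$
s_j(F-X_H)\leq s_j(F-X),\qquad j=1,\ldots,q .
$$
\item[ii)] The vectors $\delta$ and $\tau$ belong to $\cP$, and $\delta\prec z\prec\tau$ for every $z\in\cP$.
\end{enumerate}
\end{teo}

All the vectors in $\cP$ have the same sum. Hence $\cP$ is exactly the set of coordinatewise minimal elements of $\{s(F-X):X\in\cO_b\}$. A matrix $H_\tau\in\cA$ with $\lambda(D-H_\tau)=\tau$ is written down in Step 5 of the proof. From the theorem, \eqref{XH} and \eqref{tau pi} we get the following.

\begin{cor}\label{costs}
If $\Psi:\R^q_\downarrow\to\R$ is nondecreasing, then
$$
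\inf_{X\in\cO_b}\Psi(s(F-X))=\inf_{z\in\cP}\Psi(z).
$$
If $\Psi$ is also Schur-convex, this value is $\Psi(\delta)$, attained at $U_b$. If instead $\Psi$ is Schur-concave, it is $\Psi(\tau)$, attained at $X_{H_\tau}$. In particular, \eqref{formula p} holds.
\end{cor}

\begin{rem}\label{rem p}
The Schur-convex case contains \cite[Thm. 3.1]{AC}. For $0<p<1$, strict concavity shows that $U_b$ minimizes $\|F-X\|_p$ if and only if $\delta=\tau$. For partial isometries with $a_{k+1}\leq1$, this means that at most one of $\alpha,\beta,\gamma$ is nonzero, as one sees by comparing $\delta_1$ with $\tau_1$.

For other functions $\Psi$ it is useful to know that $\cP$ is a convex polytope. Indeed, the vectors $z=\lambda(D-H)$ with $\lambda(H)$ prescribed form the polytope given by Horn's inequalities and the trace identity \cite{F00}, and $\cP$ is the part of it where $z_q\geq0$. Our proofs do not use this fact.
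\end{rem}

\begin{exa}
Let $m=n=k=2$, and take
$$
F=\begin{bmatrix}2&0\\0&1/2\end{bmatrix},\qquad X=\frac15\begin{bmatrix}4&-3\\3&4\end{bmatrix}.
$$
The polar factor of $F$ is $I$, and $s(F-I)=(1,1/2)=\delta$, whereas $s(F-X)=(3/2,0)=\tau$. So for every $p<1$ the rotation $X$ is a unitary nearest to the positive matrix $F$, and $I$ is not.
\end{exa}

\begin{rem}[Global minimizers]
The best approximation by partial isometries of arbitrary rank is found by minimizing \eqref{formula p} over $0\leq k\leq q$. For norms, the best rank is decided by comparing the singular values with $1/2$ (see \cite[Thm. 3.7]{AC}). This rule fails for $p<1$. If $F=\frac35I_2$ and $p=1/2$, then \eqref{formula p} takes the values $2\sqrt{3/5}$, $1$ and $2\sqrt{2/5}$ for $k=0,1,2$, so the best rank is one.
\end{rem}

We now fix an arbitrary symmetric gauge function $\Phi$, and study the set of all the solutions of
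\begin{equation}\label{problem}
\min\{\|F-X\|_\Phi:X\in\cO_b\}=\Phi(\delta).
\end{equation}
Choose a permutation $\pi$ with $d_{\pi(j)}=\delta_j$, and put $J_l=\{\pi(1),\ldots,\pi(l)\}$. A subset $L=\{l_1<\dots<l_h\}$ of $\{1,\ldots,q\}$ determines the \textit{blocks}
$$
I_r=J_{l_r}\setminus J_{l_{r-1}}\quad(1\leq r\leq h),\qquad I_0=\{1,\ldots,q\}\setminus J_{l_h},
$$
where $l_0=0$. For $r\geq1$, let $S_r,D_r$ be the principal submatrices of $S,D$ indexed by $I_r$. Let $\Sigma_0$ be obtained from $\Sigma$ by deleting the rows and columns in $J_{l_h}$.

\begin{fed}
A matrix $X$ is \textit{of type $L$} if, for some SVD $F=V\Sigma W^*$,
\begin{equation}\label{type}
X=V\,(S_1H_1\oplus\dots\oplus S_hH_h\oplus Z)\,W^* .
\end{equation}
Here the $r$th summand occupies the rows and columns in $I_r$, and $H_r\leq D_r$ is Hermitian with eigenvalues $(\eps_ib_i)_{i\in I_r}$. The matrix $Z$ occupies the remaining rows and columns, and has singular values $(b_i)_{i\in I_0}$. If $l_h=q$, the last summand only contributes zero rows or columns.
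\end{fed}

The type of the minimizers depends on the directions in which $\Phi$ is flat at $\delta$. Set
\begin{align*}
\cC&=\{z\in\R^q_\downarrow:\ \delta\prec_w z,\ \Phi(z)=\Phi(\delta)\},\\
L_\Phi&=\{l\in\{1,\ldots,q\}:\ \sigma_l(z)=\sigma_l(\delta)\text{ for all }z\in\cC\}.
\end{align*}

\begin{teo}[Parametrization of minimizers]\label{param}
Let $\Phi$ be any symmetric gauge function.
\begin{enumerate}
\item[i)] The minimizers of \eqref{problem} are the matrices of type $L_\Phi$ such that
$$
\big(\lambda(D_1-H_1),\ldots,\lambda(D_h-H_h),s(\Sigma_0-Z)\big)^\downarrow\in\cC .
$$
\item[ii)] There is $\eta>0$ such that this last condition holds automatically for the matrices \eqref{type} of type $L_\Phi$ with $\|V^*XW-[\diag b]\|<\eta$.
\item[iii)] For the Ky Fan norm $\|\cdot\|_{(l)}$, the minimizers are the matrices of type $\{l\}$ with $\|\Sigma_0-Z\|\leq\lambda_l(D_1-H_1)$. For the trace norm, they are the matrices $X_H$, $H\in\cA$, associated with the SVDs of $F$.
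\end{enumerate}
\end{teo}

\begin{rem}
If $\Phi$ is strictly convex, then $\cC=\{\delta\}$ by \cite[Lemma 5.2]{AC}. All the blocks $I_r$, $r\geq 1$, are then singletons and $I_0$ is empty, so we recover \cite[Thm. 3.3]{AC}.

The theorem also gives all the minimizers for $0<p<1$. By Theorem \ref{main} and strict concavity, such a minimizer satisfies $s(F-X)=\tau$, and so it minimizes the trace norm. Hence the minimizers are exactly the matrices $X_H$ with $\lambda(D-H)=\tau$. In particular, they do not depend on $p$.
\end{rem}

Uniqueness can be decided without computing $\cC$. Let $e_1,\ldots,e_q$ be the standard basis of $\R^q$.

\begin{teo}[Uniqueness]\label{uniq}
Let $\Phi$ be any symmetric gauge function. Problem \eqref{problem} has a unique minimizer if and only if the following three conditions hold:
\begin{enumerate}
\item[a)] $a_i=a_j$ implies $b_i=b_j$, and $a_i=0$ implies $b_i=0$;
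\item[b)] if $b_i>0$, then $\Phi(d+te_i)>\Phi(d)$ for all $t>0$;
\item[c)] if $\eps_ib_i\neq\eps_jb_j$ and $d_i\geq d_j>0$, then $\Phi(d+te_i-te_j)>\Phi(d)$ for all $0<t\leq d_j$.
\end{enumerate}
\end{teo}

For $\cI_{m,n}^k$ with $k\geq1$, condition $a)$ says that $a_k>a_{k+1}$. For the trace norm, the inequality in $b)$ always holds and the one in $c)$ never does. For the operator norm, $b)$ says that $d_1=\dots=d_k=\delta_1$, and this implies $c)$. We obtain:

\begin{cor}\label{two norms}
Let $1\leq k\leq q$, $s_j=s_j(F)$ and $s_{q+1}=0$. The partial isometry of rank $k$ nearest to $F$ is unique
\begin{enumerate}
\item[i)] in the trace norm, if and only if $s_k>s_{k+1}$ and at most one of the inequalities $s_1>1$, $s_k<1$, $s_{k+1}>0$ holds;
\item[ii)] in the operator norm, if and only if $s_k>s_{k+1}$ and $|s_1-1|=\dots=|s_k-1|\geq s_{k+1}$.
\end{enumerate}
\end{cor}

\section{Symmetric approximation of frames}\label{frames}

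Let $\{f_j\}_1^n$ be a frame for (that is, a spanning family of) a subspace of $\C^m$ of dimension $r\geq1$. Its \textit{synthesis matrix} $F$ has columns $f_j$, and its optimal frame bounds are $A=s_r(F)^2$ and $B=s_1(F)^2$. The frame is \textit{Parseval} if $A=B=1$. The columns of $U_r$ form the \textit{canonical Parseval frame} of $\{f_j\}_1^n$. As in \cite{AC}, let $\cJ_{n-k}$ be the family of Parseval frames whose synthesis matrix lies in $\cI^k_{m,n}$. We measure the distance between two frames through their synthesis matrices.

The results of Section \ref{results} apply to each family $\cJ_{n-k}$, and also to the frames whose frame operator $XX^*$ has a prescribed spectrum. The case $k=r$ of Remark \ref{rem p} and Corollary \ref{two norms} reads as follows.

\begin{cor}
Let $0<p<1$. The following are equivalent:
\begin{enumerate}
\item[i)] the canonical Parseval frame is nearest to $\{f_j\}_1^n$ in $\cJ_{n-r}$ for $\|\cdot\|_p$;
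\item[ii)] it is the only frame in $\cJ_{n-r}$ nearest to $\{f_j\}_1^n$ for the trace norm;
\item[iii)] $A\geq1$ or $B\leq1$.
\end{enumerate}
\end{cor}

Consider now a frame for an infinite dimensional closed subspace of a Hilbert space $\cH$. Its synthesis operator $F:\ell^2\to\cH$ is bounded and has closed range. Let $F=U|F|$ be the polar decomposition with $\ker U=\ker F$. We assume that $F-U$ is compact. This is the case as soon as $F$ is a compact perturbation of some partial isometry \cite[Section 2]{C19}.

If $P,Q$ are orthogonal projections with compact difference, their \textit{index} is the integer
$$
j(P,Q)=\dim(\ran P\cap\ker Q)-\dim(\ran Q\cap\ker P).
$$
It vanishes if $\|P-Q\|<1$, and $j(P,R)=j(P,Q)+j(Q,R)$ when the differences are compact \cite{ASS94}. For an integer $\kappa\geq-\min\{\dim\ker F,\dim\ker F^*\}$, let $\cQ_\kappa$ be the set of partial isometries $X$ such that $X-U$ is compact and $j(U^*U,X^*X)=\kappa$. As in \cite{C19}, the index takes the place of the rank.

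On $(\ker F)^\perp$, the operator $|F|$ is a compact perturbation of the identity. Let $a_1^+\geq a_2^+\geq\ldots$ be its eigenvalues greater than $1$, and let $a_1^-\leq a_2^-\leq\ldots$ be those in $(0,1)$. A finite list is continued with ones, and $a^-_j=0$ for $j\leq0$. For $j\geq1$, put
\begin{equation}\label{abc inf}
\alpha_j=a_j^+-1,\qquad\beta_j=1-a^-_{\kappa+j},\qquad\gamma_j=a^-_{\kappa+1-j}.
\end{equation}
These sequences are nonincreasing and tend to zero. Let $\delta$ list all their nonzero terms in nonincreasing order, followed by zeros if there are finitely many, and let $\tau=\alpha+\beta+\gamma$.

A \textit{symmetric norming function} $\Phi$ is a norm on the finitely supported sequences which restricts to a symmetric gauge function on each $\R^l$. We put $\Phi(x)=\sup_l\Phi(x_1,\ldots,x_l)$, and $\|T\|_\Phi=\Phi(s(T))$ for compact $T$. The value $+\infty$ is allowed.

\begin{teo}\label{infinite}
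For every symmetric norming function $\Phi$ and every $0<p<1$,
$$
\inf_{X\in\cQ_\kappa}\|F-X\|_\Phi=\Phi(\delta),\qquad
\inf_{X\in\cQ_\kappa}\|F-X\|^p_p=\sum_{j\geq1}(\alpha_j+\beta_j+\gamma_j)^p .
$$
\end{teo}

This theorem concerns distances only. For $\kappa>0$ the infimum need not be attained, even in the Hilbert--Schmidt norm \cite{C19}.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

There are five steps. The first is a lemma on positive perturbations, from which the second derives $i)$. The third expresses $\tau$ in terms of $\eps a$ and $\eps b$, and the last two prove $ii)$.

\bigskip

\noi\textit{Step 1.} We write $\ngt(A)$ for the number of negative eigenvalues of a Hermitian matrix $A$.

\begin{lem}\label{interp}
Let $A$ and $K_0\geq0$ be Hermitian matrices of size $\nu$, and let $\mu$ be a nonincreasing vector with $\lambda(A)\leq\mu\leq\lambda(A+K_0)$. Then there is $K\geq0$ such that $\lambda(K)\leq\lambda(K_0)$ and $\lambda(A+K)=\mu$.
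\end{lem}

\begin{proof}
Call $K\geq0$ \textit{admissible} if $\lambda(K)\leq\lambda(K_0)$ and $\lambda(A+K)\geq\mu$. The admissible matrices form a nonempty compact set. Choose one, $K$, of least trace, and put $B=A+K$.

Suppose that $\lambda(B)\neq\mu$, and let $i$ be the largest index with $\lambda_i(B)>\mu_i$. After subtracting a scalar from $A$ and $\mu$, we may assume that $\lambda_i(B)=0$. Then $\lambda_j(B)=\mu_j\leq\mu_i<0$ for $j>i$, and $\lambda_i(A)\leq\mu_i<0$. Hence
\begin{equation}\label{neg}
\ngt(A)>\nu-i=\ngt(B).
\end{equation}
Also, if the entry $\lambda_i(B)=0$ of $\lambda(B)$ is replaced by $-\eta$, with $0<\eta\leq-\mu_i$, the resulting vector is still nonincreasing and $\geq\mu$. We use this slack twice.

First we show that $\ker B\subseteq\ker K$. Take a unit vector $v\in\ker B$, let $\eta=-\mu_i$, and put $K'=(K-\eta vv^*)_+$. Then $\lambda(K')\leq\lambda(K)$ and $A+K'\geq B-\eta vv^*$, so $K'$ is admissible. If $Q$ is the projection onto $\ran K'$, then
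$$
\tr K\leq\tr K'=\tr(QK)-\eta\|Qv\|^2 .
$$
Since $K\geq0$, this forces $Qv=0$ and $K=KQ$. Thus $Kv=0$, and also $Av=0$.

Now write $\C^\nu$ as an orthogonal sum of minimal nonzero subspaces invariant under $A$ and $B$. By \eqref{neg}, on one of them, say $\cL$, the restrictions $A_1,B_1,K_1$ satisfy $\ngt(A_1)>\ngt(B_1)$. In particular, $A_1\neq0$ and $\tr K_1>0$. Since $A_1$ vanishes on $\ker B_1$, this is a proper invariant subspace of $\cL$. Hence $B_1$ is invertible. Fix a unit vector $v\in\ker B$. It is orthogonal to $\cL=B\cL$.

Consider the Hermitian form
$$
\omega(x,y)=\langle A_1(x+y),x+y\rangle+\langle K_1x,x\rangle,\qquad (x,y)\in\cL\oplus\cL .
$$
Taking $x=0$ shows that it has at least $\ngt(A_1)$ negative squares. Its matrix $\left[\begin{smallmatrix}B_1&A_1\\A_1&A_1\end{smallmatrix}\right]$ is congruent to $B_1\oplus(A_1-A_1B_1^{-1}A_1)$. So there is a unit vector $u\in\cL$ with $\langle(A_1-A_1B_1^{-1}A_1)u,u\rangle<0$. Taking a Schur complement again, we see that the form $\omega_u(x,c)=\omega(x,cu)$ on $\cL\oplus\C$ has $\ngt(B_1)+1$ negative squares.

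Let $R_\theta$ be the rotation of $\cL\oplus\C v$ in the plane of $u$ and $v$ such that $R_\theta v=v\cos\theta+u\sin\theta$. For unitaries $Y$ on $\cL\oplus\C v$ and $T$ on $\cL$, and real numbers $\eta,\rho$, consider the equation
\begin{equation}\label{ift}
Y\big(B_1\oplus(-\eta)\big)Y^*=R_\theta^*(TA_1T^*\oplus0)R_\theta+\rho\,(K_1\oplus0).
\end{equation}
It holds for $\theta=0$ and $(Y,T,\eta,\rho)=(I,I,0,1)$. At this point, the derivative of the difference of the two sides with respect to $(Y,T,\eta,\rho)$ maps onto the Hermitian operators. Indeed, let $G$ be Hermitian and orthogonal to its range. Varying $Y$ shows that $G$ commutes with $B_1\oplus0$. As $B_1$ is invertible, $G=G_1\oplus g$, where $G_1$ commutes with $B_1$. Varying $T$ shows that $G_1$ commutes with $A_1$, so $G_1$ is scalar by the minimality of $\cL$. Varying $\eta$ and $\rho$ gives $g=0$ and $\tr(G_1K_1)=0$. Hence $G=0$.

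By the implicit function theorem, \eqref{ift} has a solution for each small $\theta$, and the solutions can be chosen to tend to $(I,I,0,1)$ as $\theta\to0$. For $\theta\neq0$, evaluate the quadratic form of the right side at $x+(c/\sin\theta)v$, where $(x,c)\in\cL\oplus\C$. The component in $\cL$ of the image of this vector under $R_\theta$ tends to $x+cu$. So the resulting forms in $(x,c)$ converge to $\omega_u$. For small $\theta\neq0$, the left side of \eqref{ift} must therefore have at least $\ngt(B_1)+1$ negative eigenvalues, which means that $\eta>0$. Taking traces in \eqref{ift} gives $\eta=(1-\rho)\tr K_1$. We can thus fix $\theta$ with $0<\eta\leq-\mu_i$ and $0<\rho<1$.

Put $R=R_\theta^*(T\oplus1)$. Let $K'$ be equal to $\rho R^*(K_1\oplus0)R$ on $\cL\oplus\C v$, and to $K$ on the orthogonal complement. Then $K'\geq0$ and $\lambda(K')\leq\lambda(K)$. By \eqref{ift}, the spectrum of $A+K'$ is that of $B$ with one zero replaced by $-\eta$. So $K'$ is admissible and $\tr K'<\tr K$, a contradiction.
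\end{proof}

\noi\textit{Step 2.} We begin with a remark. Suppose that $A\leq B$ are Hermitian of size $\nu$, and that $\lambda_j(A)=\lambda_j(B)=t$ for some $j$. By a dimension count, there is a unit vector $v$ in the span of the first $j$ eigenvectors of $A$ which also lies in the span of the last $\nu-j+1$ eigenvectors of $B$. Then $t\leq\langle Av,v\rangle\leq\langle Bv,v\rangle\leq t$, whence $Av=Bv=tv$. Restriction to $v^\perp$ deletes the $j$th entry of both $\lambda(A)$ and $\lambda(B)$, and preserves the nonzero eigenvalues of $B-A$.

For $G\in\cM_{m,n}$, the matrix $\widehat G=\left[\begin{smallmatrix}0&G\\G^*&0\end{smallmatrix}\right]$ has the eigenvalues $\pm s_i(G)$ and $m+n-2q$ additional zeros. Given $X\in\cO_b$, put $K_0=(\widehat F-\widehat X)_+$. Its eigenvalues are $s(F-X)$ followed by zeros. The matrix $\widehat X+K_0$ dominates both $\widehat X$ and $\widehat F$, so Lemma \ref{interp} applies with $A=\widehat X$ and $\mu_j=\max\{\lambda_j(\widehat X),\lambda_j(\widehat F)\}$. We obtain $K\geq0$ with $\lambda(K)\leq\lambda(K_0)$, such that the pairs $(\lambda_j(\widehat X),\lambda_j(\widehat X+K))$ are
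$$
(b_i,\max\{a_i,b_i\})\quad\text{and}\quad(-b_i,-\min\{a_i,b_i\}),\qquad i=1,\ldots,q,
$$
together with $m+n-2q$ pairs $(0,0)$.

For each $i$, one of the two displayed pairs is $(\eps_ib_i,\eps_ia_i)$, and the other has equal entries. By the remark, we can successively delete the latter pairs and the additional pairs $(0,0)$. We are left with Hermitian matrices $A'\leq B'$ of size $q$, with eigenvalues $\eps b$ and $\eps a$, such that $\lambda(B'-A')\leq s(F-X)$. A unitary conjugation which takes $B'$ to $D$ takes $A'$ to some $H\in\cA$. In view of \eqref{XH}, this proves $i)$.

\bigskip

\noi\textit{Step 3.} Let $\xi=N_{\eps a}-N_{\eps b}$. This is the sum of the indicator functions of the intervals $[\eps_ib_i,\eps_ia_i)$.

\begin{lem}\label{signs}
The set $\Omega_j=\{t\in\R:\xi(t)\geq j\}$ has measure $\tau_j$, for $j=1,\ldots,q$. Moreover, if $H\leq D$ is Hermitian, $s(H)=b$ and $\tr(D-H)=\sum_i d_i$, then $H\in\cA$.
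\end{lem}

\begin{proof}
Let $H$ be as in the statement, and put $\zeta=N_D-N_H\geq0$. Every $x\in\R^q$ satisfies $N_{|x|}(t)=N_x(t)+q-N_x(-t)$ for almost all $t>0$. Hence $N_a(t)-N_b(t)=\zeta(t)-\zeta(-t)$ for almost all $t>0$. By \eqref{counting},
$$
\int_0^\infty\big(\zeta(t)+\zeta(-t)\big)\,dt=\sum_id_i=\int_0^\infty|\zeta(t)-\zeta(-t)|\,dt .
$$
It follows that, for almost all $t>0$,
$$
\zeta(t)=(N_a(t)-N_b(t))_+,\qquad\zeta(-t)=(N_b(t)-N_a(t))_+ .
$$
These formulas determine $N_H$, and hence $\lambda(H)$. They apply in particular to $\diag(\eps b)$, for which $\zeta=\xi$. Both assertions follow.
\end{proof}

\noi\textit{Step 4.} We know that $\delta\in\cP$. Let $H\in\cA$ and $z=\lambda(D-H)$. The vectors $\delta$, $z$ and $\tau$ all have sum $\int\xi$. Theorem \ref{mirsky} and \eqref{XH} then give $\delta\prec z$.

Let $K_l$ be obtained from $D-H$ by replacing its $l$ largest eigenvalues by zero, and put $H'=H+K_l$. Since $H'\geq H$ and $\rank(D-H')\leq l$, the min-max principle gives $N_{H'}\geq N_H$ and $N_{H'}\geq N_D-l$. Therefore
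$$
\sum_{j>l}z_j=\tr K_l=\int(N_{H'}-N_H)\,dt\geq\int(\xi-l)_+\,dt=\sum_{j>l}\tau_j .
$$
Hence $z\prec\tau$.

\bigskip

\noi\textit{Step 5.} It remains to construct $H_\tau$. Each nonempty $\Omega_j$ is a union of intervals $[x_i,y_i)$ with $x_1<y_1<x_2<\dots<y_c$. Put $Y_j=\diag(y_1,\ldots,y_c)$, and define $w\in\R^c$ by
$$
w_l=\Big((y_l-x_l)\prod_{i\neq l}\frac{y_l-x_i}{y_l-y_i}\Big)^{1/2}.
$$
All the factors under the root are positive. Let $G_j=Y_j-ww^*$. By partial fractions,
$$
\frac{\det(t-G_j)}{\det(t-Y_j)}=1+\sum_l\frac{w_l^2}{t-y_l}=\prod_i\frac{t-x_i}{t-y_i}.
$$
So $G_j$ has eigenvalues $x_1,\ldots,x_c$. The matrix $Y_j-G_j$ is positive of rank one, and its trace is $\sum_i(y_i-x_i)=\tau_j$.

The jump of $\xi$ at $t$ is the multiplicity of $t$ in $\eps b$ minus its multiplicity in $\eps a$. If this jump is $e\geq0$, then $t$ is a left endpoint for exactly $e$ of the sets $\Omega_j$, and a right endpoint for none. For negative jumps the roles are reversed. Thus the lists of all the left endpoints and of all the right endpoints are what remains of $\eps b$ and $\eps a$ after cancelling their common entries. Let $\Lambda$ be the diagonal matrix of the cancelled entries. After a permutation of the basis, $D=\Lambda\oplus\bigoplus_jY_j$. Then
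$$
H_\tau=\Lambda\oplus\bigoplus_jG_j
$$
belongs to $\cA$, and $\lambda(D-H_\tau)=\tau$. \qed

\subsection{Proof of Theorem \ref{param}}

The first three steps establish the following claim: \textit{if $X\in\cO_b$ and $\|F-X\|_{(l)}=\sigma_l(\delta)$ for all $l$ in a set $L$, then $X$ is of type $L$.} This gives $i)$ and $iii)$. The fourth step proves $ii)$.

We will use an elementary observation. If $z\in\R^q_\downarrow$, $\delta\prec_wz$ and $\sigma_l(z)=\sigma_l(\delta)$, then comparison of the partial sums of lengths $l-1$ and $l+1$ gives
\begin{equation}\label{sandwich}
\delta_l\geq z_l\geq z_{l+1}\geq\delta_{l+1}\qquad(z_{q+1}=\delta_{q+1}=0).
\end{equation}

\noi\textit{Step 1.} Let $X$ be as in the claim, $E=F-X$ and $z=s(E)$. Choose $t_\nu\downarrow0$ and SVDs $F-t_\nu E=V_\nu\Sigma_\nu W_\nu^*$ such that $V_\nu\to V$ and $W_\nu\to W$. Then $F=V\Sigma W^*$ is an SVD. Put $M=V^*EW$.

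Fix $i\leq q$. Let $x_\nu\in\C^{m+n}$ be formed by the $i$th columns of $V_\nu$ and $W_\nu$, and let $x=\lim x_\nu$. Then $(\widehat F-t_\nu\widehat E)x_\nu=s_i(F-t_\nu E)x_\nu$ and $\widehat Fx=a_ix$. Pairing the first equation with $x$, we get
\begin{equation}\label{derivative}
\frac{a_i-s_i(F-t_\nu E)}{t_\nu}=\frac{\langle\widehat Ex_\nu,x\rangle}{\langle x_\nu,x\rangle}\longrightarrow\re M_{ii}.
\end{equation}
Now fix $l\in L$, and write $J=J_l$. For $0<t<1$, Theorem \ref{mirsky} gives
\begin{align*}
\sum_{i\in J}\eps_i\big(a_i-s_i(F-tE)\big)&\leq t\,\sigma_l(z),\\
\sum_{i\in J}\eps_i\big(s_i(F-tE)-b_i\big)&\leq(1-t)\,\sigma_l(z).
\end{align*}
The left sides add up to $\sigma_l(\delta)=\sigma_l(z)$, so both inequalities are equalities. By \eqref{derivative},
$$
\re\tr(S_JM_J)=\sigma_l(z),
$$
where the subscript $J$ denotes the principal submatrix indexed by $J$.

\bigskip

\noi\textit{Step 2.} We have $\re\tr(S_JM_J)\leq\|M_J\|_1$, and $s_j(M_J)\leq z_j$ for $j\leq l$. By Step 1, all these are equalities. Hence $S_JM_J\geq0$, with eigenvalues $z_1,\ldots,z_l$. The submatrix $R$ formed by the rows of $M$ in $J$ satisfies $s_j(M_J)\leq s_j(R)\leq z_j$. So $\|R\|_2=\|M_J\|_2$, and these rows vanish outside $M_J$. The same argument applies to the columns. With $\theta=z_l$, we conclude that
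\begin{equation}\label{split}
M=M_J\oplus M',\qquad S_JM_J\geq\theta I,\qquad\|M'\|\leq\theta .
\end{equation}
Consequently $V^*XW=\Sigma-M=S_JH_J\oplus Z'$, where $H_J=D_J-S_JM_J\leq D_J$.

\bigskip

\noi\textit{Step 3.} We identify the singular values of the two summands. Let
$$
G=S_J(D_J-\theta I)\oplus Z',\qquad g=s(G).
$$
By \eqref{split}, $\|\Sigma-G\|\leq\theta$ and $\|G-V^*XW\|_1=\sigma_l(z)-l\theta$. Theorem \ref{mirsky} yields
$$
|g_i-a_i|\leq\theta\quad\text{for all }i,\qquad\sum_{i=1}^q|g_i-b_i|\leq\sum_{i\in J}(d_i-\theta).
$$
For $i\in J$ we have $d_i\geq\theta$ by \eqref{sandwich}. The first inequality then gives $|g_i-b_i|\geq d_i-\theta$, with equality only if $g_i=a_i-\eps_i\theta$. So the second one forces $g_i=a_i-\eps_i\theta$ for $i\in J$, and $g_i=b_i$ for $i\notin J$. The first summand of $G$ is therefore $\diag(g_i)_{i\in J}$. Hence $Z'$ has singular values $(b_i)_{i\notin J}$. Since $s(X)=b$, those of $H_J$ are $(b_i)_{i\in J}$.

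The unitaries $V,W$ do not depend on $l$. Applying the above to every $l\in L$, we obtain a decomposition \eqref{type} in which $Z$ has the required singular values. Each $H_r\leq D_r$ is Hermitian, has singular values $(b_i)_{i\in I_r}$, and satisfies $\tr(D_r-H_r)=\sum_{i\in I_r}d_i$. Lemma \ref{signs}, applied to the subvectors of $a$ and $b$ indexed by $I_r$, shows that $H_r$ has eigenvalues $(\eps_ib_i)_{i\in I_r}$. This proves the claim.

By Theorem \ref{mirsky}, a matrix $X\in\cO_b$ is a minimizer if and only if $s(F-X)\in\cC$, and in that case the claim applies with $L=L_\Phi$. Conversely, every matrix \eqref{type} lies in $\cO_b$, and $s(F-X)$ is the vector displayed in $i)$. This proves $i)$.

The condition in $iii)$ is necessary by the claim with $L=\{l\}$ and \eqref{split}. It is sufficient because it gives $\|F-X\|_{(l)}=\tr(D_1-H_1)=\sigma_l(\delta)$. The trace norm is the case $l=q$.

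\bigskip

\noi\textit{Step 4.} From now on, the blocks are those of $L_\Phi$.

\begin{lem}\label{flat}
There is $\eta>0$ with the following property. If $x\in\R^q$ is nonnegative, $|x_i-d_i|<\eta$ for all $i$, and $\sum_{i\in I_r}x_i=\sum_{i\in I_r}d_i$ for $r=1,\ldots,h$, then $\Phi(x)\leq\Phi(d)$.
\end{lem}

\begin{proof}
The set $\cC$ is convex, because each $\sigma_l$ is linear on $\R^q_\downarrow$ and the condition $\Phi(z)=\Phi(\delta)$ may be replaced by $\Phi(z)\leq\Phi(\delta)$. By averaging, we find $z^\circ\in\cC$ with $\sigma_l(z^\circ)>\sigma_l(\delta)$ for all $l\notin L_\Phi$. For these $l$ we have $\sigma_l(x)\leq\sigma_l(z^\circ)$ if $\eta$ is small.

Now let $l\in L_\Phi$ and $j\leq l<j'$. If $\delta_j>\delta_{j'}$, then $x_{\pi(j)}>x_{\pi(j')}$ for small $\eta$. Suppose that $\delta_j=\delta_{j'}$. Then \eqref{sandwich} consists of equalities for every $z\in\cC$, so $l-1$ and $l+1$ belong to $L_\Phi\cup\{0\}$. By repetition, so do $j-1,j,\ldots,j'$. Thus $\{\pi(j)\}$ and $\{\pi(j')\}$ are among the blocks $I_1,\ldots,I_h$, and $x_{\pi(j)}=\delta_j=x_{\pi(j')}$. It follows that
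$$
\sigma_l(x)=\sum_{i\in J_l}x_i=\sigma_l(\delta)=\sigma_l(z^\circ).
$$
Hence $x\prec_wz^\circ$, and $\Phi(x)\leq\Phi(z^\circ)=\Phi(d)$.
\end{proof}

Let $X$ be as in $ii)$, with this $\eta$. By Theorem \ref{mirsky}, for $0\leq r\leq h$ the singular values of the $r$th block of $\Sigma-V^*XW$ can be labeled $(x_i)_{i\in I_r}$ so that $|x_i-d_i|<\eta$. For $r\geq1$ their sum is $\tr(D_r-H_r)=\sum_{i\in I_r}d_i$. By the lemma, $X$ is a minimizer. \qed

\subsection{Proof of Theorem \ref{uniq}}

Condition $a)$ holds if and only if $U_b$ does not depend on the SVD. Indeed, under $a)$ there is a function $\varphi$ with $b_i=a_i\varphi(a_i)$ for all $i$, and then $U_b=F\varphi(|F|)$. If $a_i=a_j$ and $b_i\neq b_j$, we change $U_b$ by exchanging the $i$th and $j$th columns in both $V$ and $W$. If $a_i=0<b_i$, we change it by reversing the sign of the $i$th column of $V$.

Next we show that $b)$ and $c)$ together are equivalent to
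\begin{equation}\label{rigid}
b_i=0\text{ on }I_0,\qquad\eps_ib_i\text{ is constant on each of }I_1,\ldots,I_h .
\end{equation}
By the definition of $L_\Phi$, a nonnegative vector $x$ with $d\prec_wx$ satisfies $\Phi(x)>\Phi(d)$ as soon as $\sigma_l(x)>\sigma_l(\delta)$ for some $l\in L_\Phi$. This applies to $x=d+te_i$ when $i\notin I_0$. When $i\in I_0$, Lemma \ref{flat} gives $\Phi(x)\leq\Phi(d)$ for small $t$. Hence $b)$ is equivalent to the first half of \eqref{rigid}.

Let $i\neq j$, $d_i\geq d_j\geq t>0$ and $x=d+te_i-te_j$, so that $d\prec x$. If $i$ and $j$ lie in the same block, Lemma \ref{flat} gives $\Phi(x)\leq\Phi(d)$ for small $t$. Otherwise some $J_l$, $l\in L_\Phi$, contains exactly one of them. We may assume that it contains $i$: if it contains $j$, then $d_i=d_j$, and exchanging $i$ and $j$ does not alter $\Phi(x)$. Then $\sigma_l(x)\geq\sigma_l(\delta)+t$, and $\Phi(x)>\Phi(d)$. So $c)$ says that $\eps_ib_i=\eps_jb_j$ whenever $i,j$ lie in the same block and $d_i,d_j>0$.

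If $r\geq1$ and $d$ has a zero entry in $I_r$, then $\delta_{l_r}=0$. By \eqref{sandwich}, $z_{l_r}=0$ for all $z\in\cC$, so $l_r-1\in L_\Phi\cup\{0\}$ and $I_r$ is a singleton. Thus $d$ is positive on every block $I_r$, $r\geq1$, with more than one element. The equivalence with \eqref{rigid} follows.

Assume $a)$ and \eqref{rigid}. In \eqref{type} we must have $Z=0$ and every $H_r$ scalar, so that $X=U_b$. By Theorem \ref{param} $i)$, the minimizer is unique.

Conversely, uniqueness implies $a)$, since every $U_b$ is a minimizer. Suppose that \eqref{rigid} fails. If $b_i>0$ for some $i\in I_0$, multiply this entry of $[\diag b]$ by a unimodular scalar close to $1$. If $\eps_ib_i$ is not constant on some $I_r$, $r\geq1$, let $H_r=\diag(\eps_ib_i)_{i\in I_r}$. Then $H_r$ is not scalar and $D_r-H_r$ is positive definite, so $H_r$ has unitary conjugates $H_r'\neq H_r$ arbitrarily close to it with $H_r'\leq D_r$. In both cases Theorem \ref{param} $ii)$ provides minimizers different from $U_b$. \qed

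\subsection{Proof of Theorem \ref{infinite}}

\noi\textit{Step 1.} We set up finite dimensional models. Let $\{g_i\}$ be an orthonormal basis of $(\ker F)^\perp$ with $|F|g_i=c_ig_i$, so that $c_i>0$ and $c_i\to1$. Let $P_\nu$ be the projection onto the span of $g_1,\ldots,g_\nu$, and put $F_\nu=U+(F-U)P_\nu$. Then $\|F_\nu-F\|\to0$.

A superscript $\nu$ will mark the sequences $\alpha,\beta,\gamma,\delta,\tau$ associated with $F_\nu$ and $\kappa$. We have $\alpha^\nu\leq\alpha$ and $\beta^\nu\leq\beta$, and each fixed term of these sequences reaches its upper bound for large $\nu$. Also, $\gamma^\nu=\gamma$ for large $\nu$. Hence $\delta^\nu\to\delta$ and $\tau^\nu\to\tau$ termwise, and eventually $\tau^\nu\leq\tau$.

Say that finite dimensional subspaces $\cE\subseteq\ell^2$ and $\cF\subseteq\cH$ are \textit{adapted to $\nu$} if $U\cE\subseteq\cF$, $U^*\cF\subseteq\cE$ and $g_1,\ldots,g_{\nu+|\kappa|}\in\cE$. Since $UU^*U=U$, any two finite dimensional subspaces can be enlarged to an adapted pair. For such a pair,
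$$
F_\nu=F'\oplus U|_{\cE^\perp},\qquad F':\cE\to\cF .
$$
The rank $r$ of $F'$ equals that of $U|_\cE$, and it is at least $\nu+|\kappa|$. The nonzero singular values of $F'$ are $c_1,\ldots,c_\nu$ and $r-\nu$ ones. If $X':\cE\to\cF$ is a partial isometry, then $X'\oplus U|_{\cE^\perp}$ belongs to $\cQ_\kappa$ exactly when $X'$ has rank $k=r-\kappa$. As $k\geq\nu$, we have $s_{k+1}(F')\leq1$. Comparing \eqref{abc} with \eqref{abc inf}, we see that the vectors $\delta$ and $\tau$ of Section \ref{prelim}, for $F'$ and rank $k$, are $\delta^\nu$ and $\tau^\nu$ up to trailing zeros.

\bigskip

\noi\textit{Step 2.} We prove the lower bounds. Given $X\in\cQ_\kappa$, choose finite rank operators $R_\nu$ such that $Y_\nu=U+R_\nu\to X$ in norm. Let $\varphi$ be continuous, with $\varphi(t)=0$ for $t\leq1/3$ and $\varphi(t)=1/t$ for $t\geq2/3$. Then $X_\nu=Y_\nu\varphi(|Y_\nu|)$ converges in norm to $X$. For large $\nu$ the spectrum of $|Y_\nu|$ avoids $[1/3,2/3]$, so $X_\nu$ is a partial isometry.

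Take a pair adapted to $\nu$ with $\ran R_\nu^*\subseteq\cE$ and $\ran R_\nu\subseteq\cF$. Then $X_\nu=X'\oplus U|_{\cE^\perp}$. Moreover, $X_\nu\in\cQ_\kappa$ once $\|X_\nu^*X_\nu-X^*X\|<1$. Theorem \ref{main}, applied to $F'$ and $X'$, gives nonincreasing nonnegative sequences $z^\nu$ with
$$
z^\nu\leq s(F_\nu-X_\nu),\qquad\delta^\nu\prec z^\nu\prec\tau^\nu .
$$
A subsequence converges termwise to a sequence $z$, which satisfies
$$
z\leq s(F-X),\qquad\sigma_l(\delta)\leq\sigma_l(z)\leq\sigma_l(\tau)\quad\text{for all }l .
$$
In particular, $\Phi(\delta)\leq\|F-X\|_\Phi$.

If $\|F-X\|_p<\infty$, then $z$ is summable. Since $\sum\delta_j=\sum\tau_j$, the sequences $z$ and $\tau$ have the same finite sum. For $t>0$ we get
$$
\sum_j\min\{z_j,t\}=\sum_jz_j-\sup_{l\geq0}\big(\sigma_l(z)-lt\big)\geq\sum_j\min\{\tau_j,t\}.
$$
From $x^p=p(1-p)\int_0^\infty\min\{x,t\}\,t^{p-2}\,dt$, we conclude that $\sum\tau_j^p\leq\sum z_j^p\leq\|F-X\|_p^p$.

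\bigskip

\noi\textit{Step 3.} We prove the upper bounds. Let $\cE$ be spanned by $g_1,\ldots,g_{\nu+|\kappa|}$ and $(-\kappa)_+$ orthonormal vectors of $\ker F$. Let $\cF$ be spanned by $Ug_1,\ldots,Ug_{\nu+|\kappa|}$ and $(-\kappa)_+$ orthonormal vectors of $\ker F^*$. This pair is adapted to $\nu$, and both dimensions are at least $k$. For a partial isometry $X':\cE\to\cF$ of rank $k$, the operator $X=X'\oplus U|_{\cE^\perp}\in\cQ_\kappa$ satisfies
\begin{equation}\label{tail}
F-X=\big((F'-X')\oplus(F-U)|_{\cE^\perp}\big)+(F-U)(P_{\nu+|\kappa|}-P_\nu).
\end{equation}
The last term has rank at most $|\kappa|$, and its norm tends to zero.

First choose $X'$ with $s(F'-X')=\delta^\nu$. Take $\nu$ so large that $F_\nu$ and $F$ have the same numbers $a_j^-$ for $j\leq\kappa$. The nonzero singular values of the direct sum in \eqref{tail} then form a subfamily of $\delta$. Hence $\|F-X\|_\Phi\leq\Phi(\delta)+o(1)$.

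Next choose $X'$ with $s(F'-X')=\tau^\nu$, as Theorem \ref{main} allows. Since $\|\cdot\|_p^p$ is subadditive for $0<p<1$ \cite{M67}, for large $\nu$ we have
$$
\|F-X\|_p^p\leq\sum_j\tau_j^p+\sum_{i>\nu}|c_i-1|^p .
$$
If $\sum\tau_j^p$ is finite, then so is $\sum|c_i-1|^p$, and the last term tends to zero. If it is infinite, Step 2 already gives the result. \qed

\begin{thebibliography}{99}

\bibitem{AC} J. Antezana, E. Chiumiento, {\it Approximation by partial isometries and symmetric approximation of finite frames}, arXiv:1611.01543 (2016).

\bibitem{ASS94} J. Avron, R. Seiler, B. Simon, {\it The index of a pair of projections}, J. Funct. Anal. 120 (1994), 220--237.

\bibitem{BLT} H. Bercovici, W.S. Li, D. Timotin, {\it The Horn conjecture for sums of compact selfadjoint operators}, Amer. J. Math. 131 (2009), 1543--1567; arXiv:0709.1088.

\bibitem{B97} R. Bhatia, {\it Matrix Analysis}, Springer, New York (1997).

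\bibitem{C19} E. Chiumiento, {\it Global symmetric approximation of frames}, arXiv:1711.08543 (2017).

\bibitem{CM23} E. Chiumiento, P. Massey, {\it Restricted orbits of closed range operators and equivalences between frames for subspaces}, arXiv:2307.01959 (2023).

\bibitem{FH55} K. Fan, A.J. Hoffman, {\it Some metric inequalities in the space of matrices}, Proc. Amer. Math. Soc. 6 (1955), 111--116.

\bibitem{FPT02} M. Frank, V. Paulsen, T. Tiballi, {\it Symmetric approximation of frames and bases in Hilbert spaces}, Trans. Amer. Math. Soc. 354 (2002), 777--793.

\bibitem{F00} W. Fulton, {\it Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem{GOY} S. Gao, G. Orelowitz, A. Yong, {\it Newell--Littlewood numbers}, arXiv:2005.09012 (2020).

\bibitem{HJ91} R.A. Horn, C.R. Johnson, {\it Topics in Matrix Analysis}, Cambridge University Press, New York (1991).

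\bibitem{HS02} D. Hundertmark, B. Simon, {\it An optimal $L^p$-bound on the Krein spectral shift function}, J. Anal. Math. 87 (2002), 199--208.

\bibitem{LZ06} B. Laszkiewicz, K. Zi\c{e}tak, {\it Approximation of matrices and a family of Gander methods for polar decomposition}, BIT 46 (2006), 345--366.

\bibitem{LM99} C.-K. Li, R. Mathias, {\it The Lidskii--Mirsky--Wielandt theorem -- additive and multiplicative versions}, Numer. Math. 81 (1999), 377--413.

\bibitem{L70} P.-O. L\"owdin, {\it On the nonorthogonality problem}, Adv. Quantum Chem. 5 (1970), 185--199.

\bibitem{MRS18} P. Massey, N.B. Rios, D. Stojanoff, {\it Local Lidskii's theorems for unitarily invariant norms}, arXiv:1806.11436 (2018).

\bibitem{M67} C.A. McCarthy, {\it $c_p$}, Israel J. Math. 5 (1967), 249--271.

\bibitem{M60} L. Mirsky, {\it Symmetric gauge functions and unitarily invariant norms}, Quart. J. Math. 11 (1960), 50--59.

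\bibitem{NP26} V. Noferini, F. Poloni, {\it Matrix nearness problems revisited}, arXiv:2610.40313 (2026).

\bibitem{P21} P.-E. Paradan, {\it Moment polytopes in real symplectic geometry II: applications to singular value inequalities}, arXiv:2111.13399 (2021).

\bibitem{T76} R.C. Thompson, {\it The behavior of eigenvalues and singular values under perturbations of restricted rank}, Linear Algebra Appl. 13 (1976), 69--78.

\end{thebibliography}
\end{document}
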